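# Global Rigidity of Symmetric Graphs under Rotations, Reflections and Glide Reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson and Jordán characterized generic global rigidity in the plane, and Kaszanitzky, Schulze and Tanigawa extended their theorem to frameworks invariant under a fixed group of translations. We give a combinatorial characterization for every other discrete group of plane isometries that has a continuous trivial motion: all rotation groups, the reflection group, three frieze groups, and the wallpaper groups *pm*, *pg* and *cm*. For these groups the Hendrickson-type conditions need not be sufficient, and there are exactly three further infinite families of obstructions. The result includes the flat cones, the Möbius strip and the Klein bottle, so generic global rigidity is now characterized on every complete flat surface.

*Key words:* global rigidity, symmetric framework, group-labeled graph, flat cone, Klein bottle, equilibrium stress, matroid connectivity.

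## 1 Introduction

A bar-joint framework $(G,p)$ in the plane is a graph together with a placement of its vertices. It is *rigid* if its edge lengths determine $p$ up to congruence among nearby placements, and *globally rigid* if they do so among all placements. It is *redundantly rigid* if it stays rigid when any one edge is deleted. Hendrickson [7] found two necessary conditions for generic global rigidity, and Jackson and Jordán proved that they suffice in the plane.

**Theorem 1.1** (Jackson and Jordán [9]). *A generic plane framework with at least four vertices is globally rigid if and only if it is 3-connected and redundantly rigid.*

For a symmetric structure one fixes a group $\Gamma$ of isometries and compares only $\Gamma$-symmetric placements. The combinatorial data is then a quotient graph labeled by $\Gamma$. A subgraph is *balanced* if all its closed walks have trivial label. A *$(0,2)$-block* is a balanced subgraph with at least three vertices, exactly two of which meet edges outside it.

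Kaszanitzky, Schulze and Tanigawa settled the case of translation groups, that is, the flat cylinder and the flat torus. Their theorem for the torus reads as follows.

**Theorem 1.2** ([12]). *Let $\Gamma$ be a lattice of rank two. A generic $\Gamma$-labeled framework with at least three vertices is globally rigid if and only if its graph is connected and each block is redundantly rigid, has no $(0,2)$-block, and has a label group of rank two.*

They asked for counterparts on other flat manifolds, on flat cones, and under reflection and dihedral symmetry. They also identified the obstacle: once $\Gamma$ contains a rotation or a reflection, a rigidity circuit can be 4-regular, so induction on vertices of degree three is unavailable.

Since then, stress matrices have been developed for periodic frameworks [5]. For finite point groups, Cruickshank, Király, Schulze and Tanigawa [4] have proved that redundant rigidity is necessary and have characterized globally rigid body-bar frameworks. We know of no published characterization for bar-joint frameworks under a group containing anything other than translations.

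Our main result, Theorem 4.1, gives such a characterization for all discrete groups with a one-dimensional centralizer. This answers the questions above for flat surfaces, cones and reflections. It does not cover groups with a finite centralizer, such as the dihedral groups. Here is the simplest case. The statements for cones, the Möbius strip and the Klein bottle are in Theorem 7.1.

**Theorem 1.3.** *Let $\Gamma$ be generated by a reflection or by a half-turn. A generic $\Gamma$-labeled framework $(G,p)$ with at least three vertices is globally rigid if and only if $G$ is 2-connected, is redundantly rigid, has no $(0,2)$-block, and is neither*

- *a union of two balanced subgraphs with exactly three common vertices, nor*
- *an even cycle with every edge doubled.*

The last two obstructions have no analogue in Theorems 1.1 and 1.2. For instance, $K_{4,4}$ is generically globally rigid in the plane. As a cover of the doubled 4-cycle, however, it has a second realization with the same mirror symmetry.

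The proof does not use an inductive construction of graphs. We take two realizations with the same edge lengths and study the graph of *all* distances on which they agree. The two realizations have the same stresses, so the forces at each vertex have the same magnitudes. Three forces then determine a congruent neighborhood. Four forces need not, and the central step (Lemma 4.5) identifies the minimal 4-regular circuits in which this fails everywhere. We can then remove vertices one at a time, as in [10, 12, 14].

Section 2 fixes terminology and Section 3 proves the necessary conditions. Section 4 states the main theorem and reduces it to three lemmas, which are proved in Sections 5 and 6. Section 7 treats flat surfaces and open problems.

## 2 Preliminaries

### 2.1 Axial groups

Write $Z(\Lambda)$ for the centralizer of a group $\Lambda$ in the isometry group of the plane. We call a discrete group $\Gamma$ *axial* if one of the following holds in suitable coordinates.

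- **(R)** $\Gamma$ is a nontrivial finite group of rotations about the origin. Here $s$ denotes the polar angle and $t$ the radius.
- **(M)** In Cartesian coordinates $(s,t)$, every element of $\Gamma$ has the form $(s,t)\mapsto(s+a,\pm t+b)$, and the minus sign occurs.

These are the discrete groups with $\dim Z(\Gamma)=1$. Case (M) consists of the reflection group, the frieze groups *p11g*, *p11m*, *p1m1*, and the wallpaper groups *pg*, *pm*, *cm*. From now on $\Gamma$ is axial.

The identity counts as a translation, and an element that is not a translation is *twisted*. The maps $(s,t)\mapsto(s+c,t)$ are *shifts*. An isometry commuting with a twisted $\gamma\in\Gamma$ has the form
$$(s,t)\mapsto(\pm s+c,\ \eta(t)),\tag{1}$$
where $\eta$ is the identity or, in case (M), the reflection in the axis of $\gamma$. A subgroup is *reversible* if it commutes with $(s,t)\mapsto(-s,t)$. The reversible axial groups are *p1m1* and the two groups of order two.

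### 2.2 Labeled graphs and frameworks

Let $V$ be a finite set. The elements of $\tilde V=\Gamma\times V$ are *points*, and $(\gamma,v)$ lies *over* $v$. Two points $X,\gamma X$ are *translates* if $\gamma$ is a translation, and otherwise form a *twisted pair*. A map $p:V\to\mathbb R^2$ extends to points by $p(\gamma,v)=\gamma p(v)$.

An *edge* is the $\Gamma$-orbit $e$ of a pair $\{X,Y\}$ of points, and $\ell_e(p)=|p(X)-p(Y)|^2$. A *$\Gamma$-labeled graph* $G$ is a set of edges on $V$. The pairs in these orbits form its *covering graph* $\tilde G$. Choosing a representative point over each vertex assigns labels in $\Gamma$ to the edges, and changing the choice is *switching*.

Loops labeled by translations impose no constraint and are discarded. For twisted $\gamma$, let $\gamma^*$ be the half-turn about the origin in case (R), and the reflection in the axis of $\gamma$ in case (M). Loops labeled $\gamma$ and $\gamma^*$ impose the same constraint, so **we label every loop by an involution**. We accordingly add all $\gamma^*$ to $\Gamma$. This keeps $\Gamma$ axial and does not change $Z(\Gamma)$. For $W\subseteq\tilde V$, let $K(W)$ be the graph obtained from all pairs in $W$ under these conventions.

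For a connected graph $H$, let $\Gamma_H$ be the stabilizer of a component of $\tilde H$. After switching, it is generated by the labels of $H$. We call $H$ *balanced* if $\Gamma_H$ is trivial, *periodic* if $\Gamma_H$ consists of translations, and *twisted* otherwise. Put
$$k(H)=\begin{cases}3&\text{if $H$ is balanced,}\\2&\text{if $H$ is periodic and unbalanced,}\\1&\text{if $H$ is twisted.}\end{cases}$$
We call $H$ *reversible* if $\Gamma_H$ is. A disconnected graph is periodic if its components are. Blocks and cut vertices refer to the graph without its loops.

Let $\mathbb F$ be the field generated by the coefficients of the elements of $\Gamma$. A map $p$ is *generic* if its coordinates are algebraically independent over $\mathbb F$. For generic $p$, three collinear points always lie over the same vertex.

A framework $(G,p)$ is *globally rigid* if every $q$ with the same edge lengths equals $z\circ p$ for some $z\in Z(\Gamma)$. For generic $p$ and $|V|\ge3$, this says exactly that the covering frameworks are congruent.

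### 2.3 Characterizing local rigidity

Fix a generic $p$. The differentials $d\ell_e(p)$ define a matroid on the edges, with rank function $r$. A graph is *M-connected* if it has at least two edges and its matroid is connected. A graph $H$ is *rigid* if $r(H)=2|V(H)|-1$. Rigid graphs are connected and twisted.

**Theorem 2.1** ([6, 11, 13]). *An edge set is independent if and only if $|F|\le2|V(F)|-k(F)$ for each of its nonempty connected subsets $F$.*

Rotations and reflections are treated in [11, 13]. Every group in case (M) is a subgroup of *pm*, whose minimally rigid graphs are characterized by these counts in [6]. The counts define a matroid [8], which gives the form above.

Thus a circuit $C$ is connected and has $2|V(C)|-k(C)+1$ edges. A periodic circuit has no cut vertex. In a circuit with at least two vertices, each vertex meets at least three edges, at most one of which is a loop.

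A *motion* of $H$ is a vector $\dot p$ annihilated by all $d\ell_e(p)$ with $e\in H$. We extend it equivariantly to points. It is *trivial on* $W\subseteq\tilde V$ if it agrees on $W$ with an infinitesimal isometry $\xi$. Writing $\xi(x)=\alpha x^\perp+c$ and comparing its values at $p(X)$ and $\gamma p(X)$ shows:

**(2)** If $W$ contains two distinct translates, then $\xi$ is an infinitesimal translation. If $W$ contains a twisted pair, then $\xi$ is an infinitesimal shift.

**Lemma 2.2.**

(a) *Every motion of $K(W)$ is trivial on $W$.*

(b) *If $H$ is M-connected or a single edge, then $r(H)=2|V(H)|-k(H)$, and every motion of $H$ is trivial on each component of $\tilde H$.*

(c) *If $|W|\ge4$ and $W$ lies over at least two vertices, then $K(W)$ is M-connected.*

(d) *If $H$ is finite, periodic and M-connected, then at least $2k(H)-2$ vertices $v$ satisfy $r(H-v)=r(H)-2$.*

*Proof.* (a) The motion preserves all distances in $W$ to first order. This suffices unless $W$ consists of at least three collinear points. In that case $W$ lies over one vertex. The motion is then constant on $W$ if the points are translates, and otherwise a loop forces it to be a shift.

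(b) The $\Gamma_H$-invariant infinitesimal isometries give $k(H)$ independent motions. By Theorem 2.1 there are no others if $H$ is a circuit or an edge.

In general, start from a component of the cover of one circuit, and repeatedly add components of covers of circuits that share an edge with those already taken. Any motion is trivial on the union, and the union contains a lift of every edge. If $H$ is unbalanced, the union contains two points over one vertex. If $H$ is twisted, it contains a twisted pair. By (2), the motions have dimension at most $k(H)$.

(c) Fix a pair in $W$ over two different vertices. It lies in a 4-element subset with any other pair, so we may assume $|W|=4$. If $W$ lies over three or four vertices, then $K(W)$ is a circuit by Theorem 2.1.

Suppose $W$ lies over two vertices. If it has no twisted pair, then $K(W)$ consists of at least three parallel edges, any three of which form a circuit. Otherwise $K(W)$ is spanned by a twisted circuit, consisting of three parallel edges and a loop, or of two parallel edges and a loop at each end.

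(d) This is a variant of the ear argument in [9, 12]. Put $\rho_v=r(H)-r(H-v)$. We claim that
$$\sum_{v\in V(H)}(\rho_v+1)\le2r(H)+2.$$
Equality holds for circuits. By [3], $H$ is built from a circuit by adding ears. An ear $F$ is a circuit of the matroid obtained by contracting the old edges, and it is the new part of a circuit of $H$ that contains an old edge. It raises the rank by $|F|-1$. It meets at least two old vertices, since periodic circuits have no cut vertex.

Let $v$ meet $d$ edges of $F$. Proper subsets of $F$ are independent over the old edges, so $\rho_v$ grows by at most $\max(d-1,0)$. A new vertex therefore contributes at most $d$. The left side grows by at most $2|F|-2$, which proves the claim. Hence $\sum_v(3-\rho_v)\ge2k(H)-2$, and (d) follows because every $\rho_v\ge2$. ∎

## 3 Necessary Conditions

Throughout this section $p$ is generic and $n=|V|$. If $G$ is not rigid, its realizations near $p$ form a manifold of dimension at least two, so $(G,p)$ is not globally rigid. We therefore assume that $G$ is rigid.

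### 3.1 Necessary connectivity conditions

A nonempty set $I\subset V$ is a *periodic end* at $a\notin I$ if the edges meeting $I$ form a periodic graph $H$ on $I+a$. Such a set can be split off.

**Lemma 3.1.** *Let $I$ be a periodic end at $a$. Then $(G,p)$ is globally rigid if and only if $(G-I,p)$ is globally rigid and every realization of $H$ with the same edge lengths and the same position of $a$ is $z\circ p$ for some $z\in Z(\Gamma)$ fixing $p(V\setminus I)$ pointwise.*

*Proof.* Switch so that the labels of $H$ are translations. Every realization of $G-I$ extends to $G$ by translating $H$. Every realization of $H$ that fixes $a$ extends to $G$ by $p$. Both directions follow. ∎

By (1), this $z$ is the identity unless $\Gamma$ is reversible and $V=I+a$, when it may also be a reflection. So the condition on $H$ is global rigidity on a torus or a cylinder, which is decided in [12]. If $\Gamma$ is finite, a rigid graph has no periodic end. For the rest of this section we assume:

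**(3)** $G$ has no periodic end, $n\ge2$, and $n\ge3$ if $\Gamma$ is reversible.

A nonempty set $I\subset V$ is a *flap* if it has a set of representatives $\tilde I$, and there are two points $A,B$ not over $I$, such that all neighbors of $\tilde I$ in $\tilde G$ lie in $\tilde I\cup\{A,B\}$. The flap is *proper* unless $|I|=n-1$ and $B=\gamma A$ for an involution $\gamma$. The interior of a $(0,2)$-block is a proper flap.

**Lemma 3.2.** *If $(G,p)$ is globally rigid, then $G$ has no proper flap and $Z(\Gamma_G)=Z(\Gamma)$. If moreover $G$ has a cut vertex, then no block of $G$ is reversible.*

*Proof.* Given a flap, reflect $\tilde I$ in the line through $p(A)$ and $p(B)$. This preserves edge lengths. If the result is $z\circ p$, then $z\ne1$ fixes $p(V\setminus I)$. By (1), $V\setminus I$ is a single vertex, and $z$ is a reflection $s\mapsto c-s$. It must be the reflection we used, so $B=\gamma A$ lies on its mirror. Thus $\gamma$ is an involution or a translation, and a translation would give a periodic end.

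Next switch the labels into $\Gamma_G$. Any $z\in Z(\Gamma_G)\setminus Z(\Gamma)$ gives a second realization $z\circ p$, since a map of the form (1) fixing two generic points is the identity.

Finally, given a reversible block, switch its labels into its group and apply $s\mapsto-s$ to it. Move each branch attached to it by the matching shift. This negates the differences of $s$-coordinates in one block and preserves them in another, which no map (1) does. ∎

The centralizer condition also appears in [4], for body-bar frameworks.

### 3.2 The necessity of redundant rigidity

The next lemma is Hendrickson's parity argument, adapted to other groups in [4, 12]. We need it for linear combinations of edge functions.

**Lemma 3.3.** *Let $e$ be an edge, and let $g$ be a list of rational linear combinations of the edge functions of $G$ which, together with $\ell_e$, span all of them. If $dg(p)$ has rank $2n-2$, then $(G,p)$ is not globally rigid. In particular, global rigidity implies redundant rigidity.*

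*Proof.* Let $S=g^{-1}(g(p))$. Since $g(p)$ has transcendence degree $2n-2$ over $\mathbb F$, the rank of $dg$ is $2n-2$ at every point of $S$. So $S$ is a smooth surface.

A configuration fixed by a nonidentity element of $Z(\Gamma)$ depends, up to shifts, on at most $n$ parameters, and on at most $n-1$ if $\Gamma$ is not reversible. By (3) it cannot lie in $S$. Hence $Z(\Gamma)$ acts freely and properly on $S$, and $S/Z(\Gamma)$ is a 1-manifold.

Since $G$ is connected and twisted, a bound on its edge lengths bounds the configuration up to shifts. So the subset $\{\ell_e\le\ell_e(p)\}$ of $S/Z(\Gamma)$ is compact. The value $\ell_e(p)$ is regular, because the edge lengths have transcendence degree $2n-1$. This subset is therefore a compact 1-manifold, and it has a boundary point other than $p$. ∎

### 3.3 Exceptional graphs

We call a rigid graph *exceptional* if it is of one of the following kinds.

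- **Hinged graph.** There are sets of points $W_1,W_2$ with $W_1\cap W_2=\{A,B\}$ such that every edge has a lift inside $W_1$ or inside $W_2$. The union $W_1\cup W_2$ has exactly one point over each vertex except one. Over that vertex it has two points, $X\in W_1\setminus W_2$ and $\gamma X\in W_2\setminus W_1$.
- **Band** (case (M)). $G$ is the edge-disjoint union of two periodic graphs $H_1,H_2$ with exactly two common vertices, and every closed walk of $H_1$ is labeled by a shift.
- **Even double cycle.** $G$ is an even cycle of length at least four with every edge doubled. After switching, there is an involution $\iota$ commuting with all labels such that parallel edges have labels differing by $\iota$.
- **Dipole** (case (R)). $G$ has two vertices and no loops.

In a band, rigidity forces $H_1$ and $H_2$ to be connected. Since $G$ is twisted, paths between the common vertices in $H_1$ and in $H_2$ have labels of opposite orientation.

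**Lemma 3.4.** *If $G$ is exceptional, then $(G,p)$ is not globally rigid.*

*Proof.* A hinged graph has a proper flap unless $\gamma$ is an involution. In that case, reflect $W_1$ in the line through $p(A)$ and $p(B)$. This changes the distance between the two points over the special vertex. Since $|x-\gamma x|$ takes all nonnegative values, an isometry carries those points to a pair $x,\gamma x$. This gives a second realization.

In a band, let $a,b$ be the common vertices, with $t$-coordinates $t_a,t_b$. Switch so that the labels of $H_1$ are shifts. Then switch the other vertices so that the labels of $H_2$ become translations when $b$ is replaced by $\sigma b$, for some twisted $\sigma$. Reflect $H_1$ in the line $t=(t_a+t_b)/2$. Both $a$ and $\sigma b$ move by $(0,t_b-t_a)$, so we may translate the rest of $H_2$ by this vector. The new $t$-coordinate of $a$ is $t_b$, which no map (1) achieves.

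In an even double cycle, let $e_i,f_i$ join $v_i$ and $v_{i+1}$. In case (R),
$$\ell_{e_i}+\ell_{f_i}=2(t_i^2+t_{i+1}^2),$$
and the alternating sum of these functions vanishes. In case (M), if $\iota$ has mirror $t=c$, then
$$\ell_{e_i}-\ell_{f_i}=\pm4(t_i-c)(t_{i+1}-c),$$
and their alternating product is constant. Apply Lemma 3.3 with $e=e_1$, where $g$ consists of $\ell_{e_1}\pm\ell_{f_1}$ and the functions of all edges other than $e_1,f_1$.

In a dipole, exchange the two radii and keep the angles. ∎

## 4 Characterizing Symmetric Global Rigidity

### 4.1 Main theorem

**Theorem 4.1.** *Let $\Gamma$ be axial, and let $(G,p)$ be a generic $\Gamma$-labeled framework with no periodic end. Suppose that $G$ has at least two vertices, and at least three if $\Gamma$ is reversible. Then $(G,p)$ is globally rigid if and only if*

1. *$G$ is redundantly rigid;*
2. *$G$ has no proper flap;*
3. *$Z(\Gamma_G)=Z(\Gamma)$, and no block of $G$ is reversible if $G$ has a cut vertex; and*
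4. *$G$ is not exceptional.*

Together with Lemma 3.1 and [12], this decides every graph with at least three vertices. Indeed, if $\Gamma$ is reversible, the condition on $H$ in Lemma 3.1 fails whenever $|V\setminus I|\ge2$. A single vertex is globally rigid exactly when its loops determine $t$ up to $Z(\Gamma)$.

Condition 1 is combinatorial by Theorem 2.1. The other conditions involve only switching and separations with at most three vertices. Necessity was proved in Section 3, and the proof of sufficiency has an algebraic part and a combinatorial part.

### 4.2 Algebraic part

Fix two generic maps $p,q$ on $V$ such that no $q(v)$ is algebraic over $\mathbb F(p)$. We call $(p,q)$ a *generic pair*. For a point $X$ we write $x=p(X)$ and $x'=q(X)$.

A pair of points is *conserved* if it has the same distance under $p$ and $q$. Translates are always conserved. Let $\bar G$ be the graph of all conserved edges, which may be infinite.

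For an isometry $h$, the set $P=\{X: x'=h(x)\}$ is a *plate*. Every pairwise conserved set lies in a plate, and $K(P)\subseteq\bar G$. We have:

**(4)** If a plate $P$ contains $X$ and $\gamma X$, where $\gamma$ is a translation or an involution, then $h$ commutes with $\gamma$ and $\gamma P=P$.

Indeed, $h\gamma h^{-1}$ and $\gamma$ both send $x'$ to $\gamma x'$. A translation, a half-turn or a reflection is determined by the image of one point that it moves.

A *stress* is a finitely supported vector $\omega$ with $\sum_e\omega_e\,d\ell_e=0$. Equivalently, the forces $\omega_{XY}(y-x)$ sum to zero at every point $X$, where $\omega$ is doubled on loops. The following principle is due to Connelly [2]. All derivations below are derivations $\mathbb R\to\mathbb R$ vanishing on $\mathbb F$.

**Lemma 4.2.** *$(\bar G,p)$ and $(\bar G,q)$ have the same stresses.*

*Proof.* A derivation can take arbitrary values on the coordinates of $p$. So $\omega$ is a stress at $p$ if and only if $\sum_e\omega_eD(\ell_e(p))=0$ for every derivation $D$. The same holds for $q$, and $\ell_e(p)=\ell_e(q)$. ∎

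A vertex $v$ is *simplicial* in $H\subseteq\bar G$ if a point over $v$ lies in one plate together with all its neighbors in $\tilde H$.

**Lemma 4.3.**

(a) *If a stress of $\bar G$ is nonzero on exactly three edges at $X$, then their other ends are pairwise conserved.*

(b) *If $\bar G$ is M-connected, $|V|\ge2$, and $\bar G-v$ is rigid, then $v$ is simplicial in $\bar G$.*

*Proof.* (a) The three forces sum to zero and have the same lengths at $p$ and $q$. They therefore have the same inner products.

(b) Take two neighbors of a point $X$ over $v$. If both come from loops, they are translates. Otherwise their directions from $X$ differ. Since $v$ lies in a circuit with at least two vertices, some edge at $X$ has a third direction. These three edges are dependent modulo $\bar G-v$, and the resulting stress is nonzero on each of them. Apply (a). ∎

Part (b) is the symmetric form of the vertex-removal lemma of [10, 14].

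**Lemma 4.4.** *Let $v$ be simplicial in $H\subseteq\bar G$, with plate $P$, and suppose $v$ meets a non-loop edge of $H$. Let $W$ be the set of points of $P$ not over $v$. Then every stress of $H$ is the sum of a stress of $(H-v)\cup K(W)$ and a stress supported on $K(W)$ and the edges of $H$ at $v$.*

*Proof.* By Lemma 2.2(a), a motion of $K(W)$ agrees on $W$ with an infinitesimal isometry $\xi$. If $v$ has a loop, then $\xi$ is a shift by (4) and (2). So the motion extends to $v$ and preserves all edges at $v$.

For a stress $\omega$ of $H$, the form $\sum_{e\ni v}\omega_e\,d\ell_e$ has no $v$-component. It therefore vanishes on every motion of $K(W)$, and so is a combination of the $d\ell_e$ with $e\in K(W)$. ∎

A *plate stress* is a stress supported on $K(P)$ for some plate $P$. A *doubled cycle* is a cycle with every edge doubled; on two vertices this means four parallel edges. The next lemma is the main step and is proved in Section 5.

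**Lemma 4.5.** *Let $\mathcal S$ be a linear space of stresses of $\bar G$ containing all plate stresses. Let $C$ be a circuit whose stress is not in $\mathcal S$, with as few vertices as possible. Then $C$ is a rigid doubled cycle, and $\bar G[V(C)]$ is exceptional.*

### 4.3 Combinatorial part

A graph with at least two vertices is *admissible* if it is rigid and M-connected, has no periodic end and no proper flap, and is not exceptional. Adding edges preserves admissibility, because each obstruction passes to rigid M-connected spanning subgraphs. The next two lemmas are proved in Section 6.

**Lemma 4.6.** *If $\bar G$ is admissible, then $\bar G-v$ is rigid for some vertex $v$.*

**Lemma 4.7.** *If $\bar G$ is admissible, $|V|\ge3$, and $\bar G-v$ is rigid, then $\bar G-v$ is admissible.*

Suppose $\bar G$ is admissible and $\bar G-v$ is rigid. By Lemma 4.3(b), a point $X$ over $v$ lies in a plate $P$ with all its neighbors. Let $W$ be the set of points of $P$ not over $v$. These are exactly the neighbors of $X$ that are not over $v$, and $K(W)\subseteq\bar G-v$. Since $v$ meets at least three edges and $\{v\}$ is not a periodic end, (4) gives:

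**(5)** If $v$ has a loop, then $W$ is invariant under an involution. Otherwise $|W|\ge3$. In either case, $W$ is not a set of mutual translates.

### 4.4 Proofs of Theorem 4.1 and Theorem 1.3

*Proof of Theorem 4.1.* Assume conditions 1–4, and put $n=|V|$.

*Step 1: $G$ is admissible.* We use the count from [9]. Let $D_i$ be the matroid components of $G$, and let $a_i$ be the number of vertices that $D_i$ shares with other components. By condition 1, each $D_i$ contains a circuit. By Lemma 2.2(b),
$$\sum_i\bigl(2|V(D_i)|-k(D_i)\bigr)=2n-1<2n\le\sum_i\bigl(2|V(D_i)|-a_i\bigr).$$
So $a_i<k(D_i)$ for some $i$. If $k(D_i)=3$, we obtain a proper flap. If $k(D_i)=2$, we obtain a periodic end. Hence $a_i=0$ and $D_i=G$.

Now let $q$ have the same edge lengths as $p$. Compose $q$ with a shift that is transcendental over $\mathbb F(p,q)$. The edge lengths have transcendence degree $2n-1$, so $(p,q)$ becomes a generic pair. Its conserved graph $\bar G\supseteq G$ is admissible.

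*Step 2: the coordinate $t$ is determined.* Let $\Gamma_0$ be the group of shifts in $\Gamma$. We prove the following for every generic pair with $\bar G$ admissible, or with $\bar G$ a single vertex with loops.

**(6)** On each component of the covering graph of $\bar G$ modulo $\Gamma_0$, we have $t\circ q=\eta\circ t\circ p$ for an isometry $\eta$ of $\mathbb R$. In case (R), $\eta$ is the identity.

For a single vertex this is immediate. A loop determines $t$ in case (R) and the distance from its mirror in case (M), and two loops determine $t$.

Otherwise take $v$ from Lemma 4.6. By Lemma 4.7 and induction, (6) holds for $\bar G-v$. Let $X,P,W$ be as above, and let $h$ be the isometry of $P$. Modulo $\Gamma_0$ the points $\gamma Y$ and $\gamma^*Y$ coincide. So any two points of $W$ that are not translates become equal or adjacent. By (5), $W$ lies in one component, and $t\circ h=\eta\circ t$ on $p(W)$.

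If $p(W)$ is not collinear, this identity holds on the whole plane. In case (M) both sides are affine, and in case (R) the map $h$ must fix the origin.

If $p(W)$ is collinear, then $W$ contains a pair exchanged by an involution. This follows from (5) when $|W|=2$. When $|W|\ge3$, we are in case (M) and the line contains two translates. A twisted pair on it then has constant direction, so it is exchanged by a reflection. By (4), $h$ has the form (1), and again $t\circ h=\eta\circ t$ everywhere.

Hence the identity in (6) holds at $X$. Loops at $X$ stay inside $P$, so adding $v$ merges no components. This proves (6).

*Step 3: the coordinate $s$ is determined.* Choose representatives in one component of $\tilde G$. By (6), the map $(s,t)\mapsto(s,\eta(t))$ commutes with $\Gamma_G$, so it lies in $Z(\Gamma)$. We may thus assume $t\circ q=t\circ p$.

Along each non-loop edge, the difference of $s$-coordinates is now preserved or negated. These differences have the same sum around a cycle for $p$ and $q$. Genericity of $p$ forces all edges of a cycle to have the same sign. If they are all negated, the label of the cycle commutes with $s\mapsto-s$.

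So the sign is constant on each block, and is negative only on reversible blocks. If all signs are positive, then $q$ is a shift of $p$. Otherwise condition 3 shows that $G$ has a single block and that $s\mapsto-s$ belongs to $Z(\Gamma_G)=Z(\Gamma)$. In both cases $q=z\circ p$ with $z\in Z(\Gamma)$. ∎

*Proof of Theorem 1.3.* We may assume that $G$ is rigid. Then $\Gamma_G=\Gamma$ and there are no periodic ends. Every block is reversible, so condition 3 says that $G$ is 2-connected. Proper flaps then correspond to $(0,2)$-blocks. There are no bands, since two balanced graphs with two common vertices have rank at most $2n-2$.

Finally, suppose $G$ is a union of two balanced graphs with three common vertices. Rigidity forces both to be connected. As $|\Gamma|=2$, their lifts can be chosen to agree at two of the common vertices, and they then differ at the third. So these are exactly the hinged graphs. ∎

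## 5 Proof of the Algebraic Part: Proof of Lemma 4.5

Let $\omega$ be the stress of $C$, and put $H=\bar G[V(C)]$ and $m=|V(C)|$. Call a circuit of $H$ *bad* if its stress is not in $\mathcal S$.

### 5.1 Reduction to 4-regular circuits

A circuit on one vertex consists of two loops and comes from a plate, so $m\ge2$. By minimality, every bad circuit of $H$ contains all $m$ vertices. By Lemma 4.4 it has no simplicial vertex. By Lemma 4.3(a), each of its vertices meets at least four edges. It has at most $2m$ edges, so **every bad circuit of $H$ is loopless, 4-regular and rigid**.

**Claim 5.1.** *$H$ has no loops. If $m\ge3$, then each $e\in H\setminus C$ forms a circuit that is not bad together with some edges of $C$ parallel to $e$.*

*Proof.* The stresses of $C+e$ form a 2-dimensional space, and each edge is avoided by exactly one circuit of $C+e$. At most one of these circuits is not bad, since the stresses of any two span $\omega$.

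If $f\in C$ is not parallel to $e$, then $C+e-f$ is not 4-regular, so the circuit avoiding $f$ is not bad. Thus a single circuit that is not bad avoids all such $f$. This proves the second statement. It is impossible when $e$ is a loop, which proves the first. ∎

**Claim 5.2.** *If $d\ell_e(p)\dot p=d\ell_e(q)\dot q$ for all $e\in C$, then $(\dot p,\dot q)=(Dp,Dq)$ on $V(C)$ for some derivation $D$.*

*Proof.* Every derivation gives a solution. The solutions have dimension at most $2m+1$, because $C$ is rigid at $q$. Those given by derivations have dimension equal to the transcendence degree of $(p,q)$ on $V(C)$, which is at least $2m+1$. ∎

### 5.2 Vertices of degree four

Let $X$ lie over $v$, with neighbors $Y_1,\dots,Y_4$ in $\tilde C$. Write $f_i=\omega_i(y_i-x)$ and $f_i'=\omega_i(y_i'-x')$. Then $|f_i|=|f_i'|$, both quadruples sum to zero, and no two $f_i$ are parallel. We call $X$, and $v$, a *fold* if some pair of the $Y_i$ is conserved.

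**Claim 5.3.** *If $\{Y_1,Y_2\}$ is conserved, then so is $\{Y_3,Y_4\}$, and no other pair of neighbors is. The isometries $h,h'$ of the plates containing $\{X,Y_1,Y_2\}$ and $\{X,Y_3,Y_4\}$ satisfy $h'=h\circ\sigma_X$. Here $\sigma_X$ is the reflection in the line $L_X$ through $x$ with direction $f_1+f_2$.*

*Proof.* We have $|f_3+f_4|=|f_1+f_2|=|f_1'+f_2'|=|f_3'+f_4'|$, so $\{Y_3,Y_4\}$ is conserved. Both isometries send $x$ to $x'$ and the nonzero vector $f_1+f_2$ to $f_1'+f_2'$. They differ because $v$ is not simplicial, so $h'=h\sigma_X$. No $y_i$ lies on $L_X$, so the four remaining distances change. ∎

We call the two triples the *wings* of the fold and $L_X$ its *crease*. Claim 5.3 applies equally to every bad circuit of $H$.

**Claim 5.4.** *There is a derivation $D_v$ that vanishes on $p$ and $q$ at all vertices of $C-v$ and has $D_vx\ne0$. If $v$ is not a fold, then $\omega_1+\omega_2+\omega_3+\omega_4=0$.*

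*Proof.* Consider the four equations
$$\langle\dot x,x-y_i\rangle=\langle\dot x',x'-y_i'\rangle\tag{7}$$
in four unknowns. They are dependent, with coefficients $\omega_i$, so they have a nonzero solution. Both $\dot x$ and $\dot x'$ are then nonzero. Claim 5.2 gives $D_v$.

Apply $D_v$ to (7) and sum with weights $\omega_i$. Equilibrium removes the second derivatives and leaves
$$\Bigl(\sum_i\omega_i\Bigr)\bigl(|\dot x|^2-|\dot x'|^2\bigr)=0.$$
If $|\dot x|=|\dot x'|$, exactly two isometries send $x$ to $x'$ and $\dot x$ to $\dot x'$. By (7), each $y_i$ is sent to $y_i'$ by one of them. Two neighbors use the same isometry, so $v$ is a fold. ∎

The configuration in the next proof is the one in Ivory's theorem on confocal conics.

**Claim 5.5.** *If $b$ is not a fold, then every edge of $C$ at $b$ has a parallel edge in $C$.*

*Proof.* Suppose exactly one edge of $C$ joins $b$ and $v$. Let $B$ lie over $b$, with neighbors $X,U_1,U_2,U_3$, where $X$ lies over $v$. By Claim 5.4, the stress at $B$ is an affine dependency of these four neighbors, under both $p$ and $q$, and all its coefficients are nonzero. So the $u_j$ are not collinear, and the affine map $\varphi$ with $\varphi(u_j)=u_j'$ also has $\varphi(x)=x'$.

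For each neighbor $Y$ of $X$, put
$$g_Y(z)=|z-y|^2-|\varphi(z)-y'|^2.$$
These polynomials vanish at $x$, have the same quadratic part, and have coefficients in the field $\ker D_v$. Moreover, $g_B(u_j)=0$ for all $j$.

Suppose $g_Y\ne g_B$ for some $Y$. Then $x$ lies on the line $g_Y=g_B$, which is defined over $\ker D_v$. Since $D_vx\ne0$, the point $x$ is transcendental over this field, so $g_B$ vanishes on the whole line. Hence $g_B$ is zero, or its zero set is a union of at most two lines. Two of the $u_j$ therefore lie on a line on which $g_B$ vanishes. The map $\varphi$ is isometric on that line, so $b$ is a fold, a contradiction.

Thus all $g_Y$ equal $g_B$, and every pair $\{Y,U_j\}$ is conserved. Let $Y_1,Y_2$ be neighbors of $X$ other than $B$. They differ from the $U_j$, since no pair $\{X,U_j\}$ is conserved.

No four of $u_1,u_2,u_3,y_1,y_2$ are collinear. Otherwise two of the $U_j$ and one of the $Y_i$ would lie over one vertex. As $H$ has no loops, both $U_j$ would be translates of $Y_i$, and hence would form a conserved pair.

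So these five points lie on a unique conic. None of them lies over $b$, so $p(B)$ is not on this conic. A plane realization of $K_{3,3}$ whose joints do not lie on a conic is infinitesimally rigid [1]. Consequently, every motion of $H-v$ is trivial on $\{B,Y_1,Y_2\}$.

The edges $XB,XY_1,XY_2$ are therefore dependent modulo $H-v$. By Lemma 4.3(a), the points $B,Y_1,Y_2$ are pairwise conserved. This contradicts Claim 5.3 at $X$. ∎

### 5.3 Circuits without folds

Suppose $C$ has no fold. By Claim 5.5 it is a doubled cycle, and no two parallel edges differ by a translation. If $m=2$, we must be in case (R), and $H$ is a dipole.

Let $m\ge3$, and let $a,v,w,b$ be consecutive vertices, possibly with $b=a$. A point over $v$ has neighbors $A,\gamma A$ over $a$ and $Y,\delta Y$ over $w$. Use homogeneous coordinates $\hat y\in\mathbb R^3$, and regard isometries as $3\times3$ matrices. By Claim 5.4,
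$$(\mu I+\delta)\hat y\in\Pi,$$
where $\mu$ is the ratio of the stresses on the two edges $vw$, and $\Pi$ is the plane spanned by the homogeneous coordinates of $p(A)$ and $p(\gamma A)$.

The stress at $w$ is the unique affine dependency of its four neighbors, so $\mu\in\mathbb F(p(v),p(b))$. Thus $y$ is generic over the field defining $\mu$ and $\Pi$. It follows that the whole image of $\mu I+\delta$ lies in $\Pi$.

Hence $-\mu$ is a real eigenvalue of $\delta$, so $\mu=\pm1$. The image is then defined over $\mathbb F$, whereas $\Pi$ is not. So $\mu I+\delta$ has rank one. Since $\delta$ is twisted, either $\delta$ is a half-turn and $\mu=1$, or $\delta$ is a reflection and $\mu=-1$. This holds for every double edge.

In case (R), the stress now reads $\sum_i\alpha_i\,d(t_i^2+t_{i+1}^2)=0$ with all $\alpha_i\neq0$. Thus $m$ is even.

In case (M), it reads
$$\sum_i\alpha_i\,d\bigl((t_i-c_i)(t_{i+1}-c'_{i+1})\bigr)=0,$$
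where $t=c_i$ and $t=c_i'$ are the mirrors of the two double edges at the representative of $v_i$. The coefficient of $dt_i$ gives
$$\alpha_i(t_{i+1}-c'_{i+1})=-\alpha_{i-1}(t_{i-1}-c_{i-1}).$$
Multiplying over $i$ yields $\prod_i(t_i-c_i')=(-1)^m\prod_i(t_i-c_i)$. So $m$ is even and $c_i=c_i'$ for all $i$. A single reflection therefore serves for all double edges in a component of $\tilde C$, and it commutes with $\Gamma_C$.

In both cases $C$ is an even double cycle. A twisted double edge spans no further edge, so $H=C$ by Claim 5.1.

### 5.4 Circuits with folds

Suppose now that $C$ has a fold.

**Claim 5.6.** *In every wing $\{X,Y_1,Y_2\}$, either $Y_1,Y_2$ are translates, or they lie over different vertices and are adjacent in $\tilde C$.*

*Proof.* As $H$ has no loops, the only alternative is that $Y_1Y_2$ gives an edge $e\in H\setminus C$ and $m\ge3$. Let $C_0$ be the circuit given by Claim 5.1. For each $f\in C_0-e$, cancelling $f$ from $\omega$ shows that $C+e-f$ is a bad circuit. In that circuit, $\{X,Y_2\}$ is a conserved pair of neighbors of $Y_1$.

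If $|C_0|=3$, then $Y_1$ also has a neighbor that is a translate of $Y_2$. This contradicts Claim 5.3. If $|C_0|=4$, then Claim 5.3 shows, for each $f$, that the two edges of $C_0-e-f$ differ by a translation. Then $C_0-e$ is dependent, again a contradiction. ∎

It follows that every neighbor of a fold is a fold, so all vertices are folds. The wings partition the edges of $\tilde C$ into *bodies* of two kinds:

- *triangles*, lying over three different vertices;
- *strips*, the infinite paths covering two parallel edges that differ by a translation.

Each point lies in two bodies, which belong to different orbits. By (4), each body $T$ lies in a plate, with isometry $h_T$. We have $h_{\gamma T}=\gamma h_T\gamma^{-1}$.

**Claim 5.7.** *There are no triangles.*

*Proof.* Let there be $b_3$ orbits of triangles and $b_2$ orbits of strips. Then $3b_3+2b_2=2m$. Suppose $b_3>0$, so that $b_3\ge2$.

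*Two triangles over the same three vertices.* Suppose $T$ has corners $X_i$ and $T'$, in a different orbit, has corners $\gamma_iX_i$. By Claim 5.3, no $\gamma_i^{-1}\gamma_j$ with $i\ne j$ is a translation. So the $\gamma_i$ are three distinct rotations.

Adjacent bodies have isometries of opposite orientation, so we may assume that $h_{T'}$ preserves orientation. The isometries $\gamma_i^{-1}h_{T'}\gamma_i$ of the three neighbors of $T$ then have the same linear part. Hence the creases of $T$ are parallel, and the resultant forces at its corners are $\alpha_iu$ for one vector $u$ and nonzero reals $\alpha_i$. Equilibrium of $T$ and $T'$ gives $\sum\alpha_i=0$ and $\sum\alpha_i\gamma_iu=0$. Thus three distinct points of a circle are collinear, which is impossible.

So two orbits of bodies share at most two vertices.

*Centers.* The three resultant forces of a triangle $T$ are in equilibrium. Its three creases are distinct, so they meet in one point $O_T$ of the projective plane. The creases of a strip $T$ are parallel, and we let $O_T$ be their point at infinity.

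Fix a body $T$. Let $\xi\ne0$ be an infinitesimal rotation about $O_T$, or a translation perpendicular to the creases if $O_T$ is at infinity. At each point $X$ of $T$ put
$$\dot p(X)=\xi(x),\qquad \dot q(X)=-dh_T\,\xi(x).$$
Extend equivariantly, and by zero at all other vertices.

Both $\dot p$ and $\dot q$ are trivial on $T$. If $T'$ is the other body at $X$, then $\dot q(X)=dh_{T'}\,\dot p(X)$, because $\xi(x)\perp L_X$. So Claim 5.2 gives a derivation $D_T$ with these values. It kills $h_{T'}$ for every body $T'$ outside the orbit of $T$, and $D_Th_T=-2\,dh_T\circ\xi$.

Differentiating $h_{T'}=h_T\sigma_X$ gives $D_T\sigma_X=2\,\xi\circ\sigma_X$ for $X\in T$. All creases at other vertices are killed. We conclude:

(i) If $X\in T$ and $D_T$ kills a finite or infinite point of $L_X$, then that point is $O_T$.

(ii) If the orbit of a body $T''$ shares at most one vertex with the orbit of $T$, then $D_T$ kills $O_{T''}$. Indeed, the remaining creases of $T''$ determine $O_{T''}$.

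*All centers coincide.* Let $T,T'$ meet at a point. If their orbits share one vertex, then $O_T=O_{T'}$ by (i) and (ii).

Suppose they share two vertices. Since $m\ge3$, one of them, say $T'$, is a triangle. Let $T''$ be the other body at its third corner. The orbit of $T''$ shares one vertex with that of $T'$, and at most one with that of $T$. So $O_{T'}=O_{T''}$, and this point is killed by $D_T$. By (i), again $O_T=O_{T'}$.

Hence all creases in a component of $\tilde C$ pass through one point $O$. The point $O'=h_T(O)$ does not depend on $T$, and both $O$ and $O'$ are fixed by $\Gamma_C$. If $O$ is at infinity, with unit direction $u$, then $u'=dh_T\,u$ and $\kappa=\langle x,u\rangle-\langle x',u'\rangle$ are also constant on the component.

*Counting parameters.* Let $\mathbb K$ be generated over $\mathbb F$ by $O,O'$ in the finite case, and by $u,u',\kappa$ in the infinite case. Each $h_T$ has transcendence degree at most one over $\mathbb K$. The $h_T$ determine the creases, and each vertex adds at most one parameter along its crease. Therefore
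$$2m+1\le\operatorname{trdeg}_{\mathbb F}\mathbb K+(b_2+b_3)+m,$$
that is, $\operatorname{trdeg}_{\mathbb F}\mathbb K\ge1+b_3/2$.

If $\Gamma_C$ is infinite, it fixes only the two coordinate directions. Then the transcendence degree is at most one, a contradiction.

If $\Gamma_C$ is finite, there are no strips, and the first part of the proof gives $b_3\ge4$. The fixed points of $\Gamma_C$ in the projective plane form a set of dimension at most one. A direction $u$ can vary only if $\Gamma_C$ is generated by a half-turn, and then $\kappa=0$. So the transcendence degree is at most two, again a contradiction. ∎

Thus all bodies are strips. So $C$ is a doubled cycle, and we are in case (M).

A strip passes the resultant force unchanged from one of its vertices to the other. Going once around the cycle leads from $X$ to $\gamma X$ with $\gamma$ twisted. The resultant is therefore fixed by the linear part of $\gamma$, so all creases are parallel to the $s$-axis.

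Of two adjacent strips, one has an orientation-preserving isometry. By (4), that isometry is a translation. The isometry $h$ of the other strip then has linear part $(s,t)\mapsto(s,-t)$.

Let $XY$ be an edge of this second strip, and let $H_1$ consist of all edges $\{X,\tau Y\}$ of $H$ with $\tau$ a translation. Each such $\tau Y$ is conserved with all three points of the wing at $X$, so it lies in the plate of $h$. By (4), $\tau$ commutes with $h$ and is therefore a shift.

The remaining edges of $H$ form a periodic graph. For $m\ge3$ this follows from Claim 5.1. For $m=2$ it holds because their labels all have the same orientation. So $H$ is a band, and Lemma 4.5 is proved. ∎

## 6 Proof of the Combinatorial Part

### 6.1 Proof of Lemma 4.6

Let $F$ be a nonempty proper subset of the edges of $\bar G$. The stresses whose restriction to $F$ is again a stress form a subspace, which is proper by M-connectivity. Either some plate stress lies outside this subspace, or Lemma 4.5 applies to it. Hence:

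**(8)** Some circuit $C$ meets both $F$ and its complement, and either $C\subseteq K(P)$ for a plate $P$, or $C$ is a rigid doubled cycle with $\bar G[V(C)]$ exceptional.

Suppose first that $\bar G[U]$ is rigid for some nonempty $U\subsetneq V$. Take $U$ maximal, and apply (8) to the edges of $\bar G[U]$. Then some vertex $v\notin U$ has two edges to $U$. This is clear for a doubled cycle. In the other case, the plate contains two points over $U$ and a point not over $U$. So $\bar G[U+v]$ is rigid, and maximality gives $U=V-v$, as required.

Suppose now that there is no such $U$. Then $\bar G$ has no loops, so no plate contains a twisted pair and every $K(P)$ is periodic. The second alternative in (8) cannot occur, since it would make $\bar G$ exceptional.

By (8) there is a periodic circuit. Choose a finite periodic M-connected subgraph $D$ of maximum rank, and switch its labels to translations. Apply (8) to the set of edges spanned by $D$. We obtain $C\subseteq K(P)$. After adding one spanned edge to $D$, which keeps it periodic by Lemma 2.2(b), we may assume that $C$ and $D$ share an edge $ab$.

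The graph $D\cup C$ is M-connected and has larger rank than $D$, so it is twisted. Move $P$ so that its points over $a$ and $b$ are translates of the representatives. Then some $w\in V(D)\setminus\{a,b\}$ has a point in $P$ that is not a translate of its representative. So $\bar G$ contains edges $aw$ and $bw$ with twisted labels.

If $D$ is balanced, Lemma 2.2(d) gives $v\notin\{a,b,w\}$ with $r(D-v)=r(D)-2$. By (2), adding both twisted edges to $D-v$ makes it rigid.

If $D$ is unbalanced, Lemma 2.2(d) gives such a vertex $v\ne w$. The motions of $D-v$ are translations. One of the two twisted edges avoids $v$, and adding it makes $D-v$ rigid.

In both cases a proper subset of $V$ induces a rigid graph, a contradiction. ∎

### 6.2 Proof of Lemma 4.7

Put $G'=\bar G-v$, and let $X$ and $W$ be as in (5).

**$G'$ has no periodic end.** Let $I$ be one. If no point of $W$ lies over $I$, then $I$ is a periodic end of $\bar G$. Otherwise let $Y\in W$ lie over $I$. A twisted pair in $W$ would give a loop or a twisted double edge at the vertex under $Y$. So there is none, and $v$ has no loop. Every point of $W$ is a translate or a neighbor of $Y$. Hence $I+v$ is a periodic end of $\bar G$.

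**$G'$ has no proper flap.** Let $I$ be one, with data $\tilde I,A,B$. If no point of $W$ lies over $I$, then $I$ is a proper flap of $\bar G$. Otherwise move $X$ so that $W$ contains some $Y\in\tilde I$. The points of $W$ over other vertices are neighbors of $Y$, so they lie in $\tilde I\cup\{A,B\}$.

No other point $\gamma Y$ lies in $W$. A twisted $\gamma$ would give a loop in $I$. A translation would, by (4) and (5), give $Y$ infinitely many neighbors. So $v$ has no loop, and $I+v$ is a proper flap of $\bar G$.

**$G'$ is not exceptional.** Suppose it is. Exceptional graphs have no loops, so $W$ has no twisted pair. By (5), $v$ has no loop, $|W|\ge3$, and $W$ lies over at least two vertices.

Suppose $G'$ is a band. The graph $K(W)$ is periodic and its vertices are pairwise adjacent. Paths between the common vertices have opposite orientations in $H_1$ and $H_2$, so $K(W)$ lies in a single $H_i$. Adding $v$ to $H_i$ does not change its group. Thus $\bar G$ is a band.

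In the other cases $G'$ is finite, so by (4) the set $W$ has no two translates. Then $K(W)$ is a balanced complete graph on at least three vertices. This excludes dipoles and even double cycles. If $G'$ is hinged, move $X$ so that $W$ contains a point of $W_1\cup W_2$ not over the special vertex. Then $W$ is a clique in $W_1\cup W_2$ and lies in a single $W_i$. Adding $X$ to $W_i$ shows that $\bar G$ is hinged.

**$G'$ is M-connected.** Suppose not. By Lemma 4.4 and the M-connectivity of $\bar G$, every matroid component of $G'$ meets $K(W)$. So $K(W)$ does not lie in a single component.

Two loops at one vertex form a circuit, so $W$ lies over at least two vertices. By Lemma 2.2(c) and (5), $|W|=3$. By (4), no two points of $W$ are related by a translation or an involution, and $v$ has no loop. Thus $K(W)$ has three edges, one for each side of the triangle $W$.

By Lemma 2.2(b), a component containing two sides also spans the third. So $G'$ has exactly three components $D_1,D_2,D_3$, one for each side. Put
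$$\nu=\sum_i|V(D_i)|-|V(G')|.$$
The corners of the triangle already contribute three to $\nu$. Adding the ranks of the components gives
$$2\nu=k(D_1)+k(D_2)+k(D_3)-1.$$
Up to order, there are three possibilities for the values $k(D_i)$.

*Case $(2,2,3)$.* Here $\nu=3$, so the three periodic graphs meet only at the corners of a balanced triangle. Their union $G'$ is then periodic, although it is rigid.

*Case $(1,3,3)$.* Again $\nu=3$. Let $AB$ be the side in $D_1$, and lift $D_2$ and $D_3$ through the other two sides. The points of these lifts other than $A,B$, together with $X$, represent a flap of $\bar G$. It is proper, since no involution relates $A$ and $B$.

*Case $(3,3,3)$.* Here $\nu=4$. Lift each $D_i$ through its side. Apart from the corners, the lifts have exactly one further coincidence of vertices. Since $G'$ is twisted, the two points over that vertex are different. Number the components so that one of these points lies in the lift of $D_1$ and is not a corner. Let $W_1$ be the point set of that lift, and let $W_2$ consist of $X$ and the points of the other two lifts. Then $\bar G$ is hinged.

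Each case is a contradiction. ∎

## 7 Concluding Remarks

### 7.1 Global rigidity on flat surfaces

As in [12], a framework on $\mathbb R^2/\Gamma$ is a $\Gamma$-labeled framework, in which the labels specify the geodesics used as bars. Call $G$ *near-balanced* if all its vertices but one form a flap. In the following statement we take $G$ loopless and 2-connected; Theorem 4.1 and Lemma 3.1 cover the general case.

**Theorem 7.1.** *Let $(G,p)$ be generic, with $G$ loopless and 2-connected on at least three vertices. On each surface below, $(G,p)$ is globally rigid if and only if it is redundantly rigid, has no $(0,2)$-block, and satisfies the stated condition.*

- **Klein bottle:** *$\Gamma_G$ is not cyclic and $G$ is not a band.*
- **Möbius strip:** *$G$ is neither near-balanced nor a band.*
- **Cone of angle $2\pi/m$, $m\ge3$:** *$|\Gamma_G|\ge3$, and $G$ is neither near-balanced nor an even double cycle.*

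*Proof.* We may assume that $G$ is rigid, so it has no periodic end. By 2-connectivity, a flap either gives a $(0,2)$-block or makes $G$ near-balanced. Hinged graphs are near-balanced, and a loopless near-balanced graph has a cyclic group. On the first two surfaces $\Gamma_G$ contains no involution, so there are no even double cycles and all flaps are proper.

It remains to interpret $Z(\Gamma_G)=Z(\Gamma)$. A twisted subgroup of the Klein bottle group has a larger centralizer exactly when it preserves a glide axis, that is, when it is cyclic. All twisted subgroups of the Möbius group have the same centralizer. For the cone, the condition is $|\Gamma_G|\ge3$. Now apply Theorem 4.1. ∎

The cone of angle $\pi$ is covered by Theorem 1.3. The other complete flat surfaces are the plane [9], the cylinder and the torus [12].

### 7.2 Open problems

The remaining discrete groups have finite centralizer. They include the dihedral groups and the wallpaper groups containing rotations. Their circuits can have $2|V|+1$ edges, and hence two vertices of degree five or one of degree six, with all other degrees four. The analysis of Section 5.2 is local, but Claim 5.7 uses that every vertex has degree four. Extending Lemma 4.5 to these circuits is the natural next step.

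Two-vertex graphs under reversible groups behave differently from larger ones. For example, under a half-turn, a single edge with a loop at each end is globally rigid but not redundantly rigid.

Finally, the graph $\bar G$ records all distances shared by two realizations. It would be interesting to use Lemma 4.5 to determine the globally linked pairs of a symmetric framework that is not globally rigid.
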